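\documentclass[oneside, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\bAut{\mathbf{Aut}}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\End{End}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sk{Skew}
\DeclareMathOperator\tr{tr}
\newcommand\K{\mathbb{K}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
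\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\fg{\mathfrak{g}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\bP{\breve P}
\newcommand\brv{\breve{\hphantom{a}}}
\newcommand\Wg{{\textstyle\bigwedge}}
\newcommand\Wgref{\Wg_3\!\brv}
\newcommand\Esix{\mathrm{E}_6}

\begin{document}
\title[A converse for Weyl images]{A converse for Weyl images of Kantor pairs, and forms of reflected pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison, Faulkner and Smirnov construct new Kantor pairs as Weyl images of short Peirce graded ones. This operation preserves the associated Lie triple system. We prove the converse: over a field or a henselian local ring, two finitely generated Kantor pairs with isomorphic Lie triple systems differ by a single reflection. No simplicity is assumed, and we determine exactly the commutative rings over which the statement holds. We also classify, over every commutative ring, all forms of their two Kantor pairs of type $\Esix$, and we extend their Picard group parameterization over Dedekind domains to the generically split forms of every type.
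\end{abstract}
\maketitle

Let $\K$ be a commutative ring. A Kantor pair $P=(P^-,P^+)$ over $\K$ consists of the components of degree $-1$ and $1$ of a $5$-graded Lie algebra, with the products $[[x,y],z]$. The sum $T(P)=P^-\oplus P^+$ is a Lie triple system.

Allison, Faulkner and Smirnov \cite{AFS} showed that, when $\frac16\in\K$, the Weyl group of type $\mathrm{BC}_2$ acts on the Kantor pairs that carry a short Peirce grading (SP-grading). The essential Weyl image is the \emph{reflection} $\bP$, which usually is not isomorphic to $P$. One may choose a new SP-grading on $\bP$ and reflect again, and we call two pairs \emph{Weyl equivalent} if finitely many such steps lead from one to the other. Reflection leaves the Lie triple system unchanged \cite[\S5.1]{AFS}, so
\begin{equation}\label{eq:chain}
\text{$Q$ is a reflection of $P$}\ \Longrightarrow\ \text{$P$, $Q$ are Weyl equivalent}\ \Longrightarrow\ T(P)\simeq T(Q).
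\end{equation}

Our main result, Theorem \ref{thm:main}, determines the reach of this construction. \emph{The three conditions in \eqref{eq:chain} are equivalent for all finitely generated Kantor pairs over $\K$ if and only if every connected component of $\Spec(\K)$ is the spectrum of a henselian local ring.} This covers all fields, all artinian rings and all complete local rings. The pairs need not be simple or projective, and the proof produces the SP-grading explicitly. Over every other ring, even the second implication in \eqref{eq:chain} cannot be reversed. For forms of split pairs, the three conditions remain equivalent over semilocal rings (Theorem \ref{thm:semilocal}).

In \cite[\S7]{AFS}, reflection is applied to a pair $\Wg_3$ of type $\Esix$ built from a projective module of rank $6$. The result is a family of forms of a split pair $\Wgref$, and over a Dedekind domain the members of this family are indexed by $\Pic(\K)$. In Theorem \ref{thm:E6} we find all forms of $\Wg_3$ and $\Wgref$ over an arbitrary commutative ring, without inverting $2$ or $3$. \emph{The forms of $\Wgref$ correspond bijectively to the pairs $(U,W)$ of projective modules of ranks $5$ and $2$ with $\det U\otimes\det W\simeq\K$.} The forms obtained in \cite{AFS} are those for which $W$ has a unimodular element.

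The closest earlier work is that of Allison and Faulkner \cite{AF2}. They classify the finite dimensional simple SP-graded pairs over an algebraically closed field of characteristic $0$, and they compute the Weyl images from marked Dynkin diagrams. Stavrova \cite{Sta} showed that finite dimensional central simple Kantor pairs in characteristic $\ne2,3$ come from simple algebraic groups. Automorphism group schemes are studied in \cite{L2} for separable Jordan pairs, and in \cite{ACD} for the Kantor pairs of associative algebras with involution. Alsaody and Desmet \cite{AD} compare graded and ungraded isomorphism over rings for $5$-graded Lie algebras of type $\mathrm E_8$. The part played by henselian rings in our theorem is analogous to their part in the Krull--Schmidt theorem \cite{E}.

The paper is organized as follows. Section \ref{sec:sign} restates reflection in terms of Lie triple systems. Section \ref{sec:converse} proves the main theorem by elementary means. In Section \ref{sec:split} we compute the automorphism group schemes of the split pairs and study their forms over semilocal rings and Dedekind domains. There we assume $\frac16\in\K$, except in type $\mathrm E$. Sections \ref{sec:skew} and \ref{sec:E6} classify the forms in the two families of examples from \cite{AFS}, the first of these in finite rank.

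\smallskip\noindent\textbf{Assumptions and notation.}
\emph{Unless more is assumed, $\K$ is an arbitrary unital commutative ring.} Scalar extensions $\F$ of $\K$ are unital and commutative, and $V_\F=\F\otimes_\K V$. We write f.g.p.\ for finitely generated projective, $\Wg^kV$ for an exterior power, and $\det V$ for the top one. A pair is \emph{finitely generated} if its two modules are. A \emph{form} of an algebraic structure is a structure that becomes isomorphic to it over a faithfully flat extension. Section numbers for \cite{AFS} refer to the arXiv version.

\section{Kantor pairs and sign gradings}\label{sec:sign}

\subsection{Terminology}
A \emph{Lie triple system} is a module $T$ with a trilinear product such that $[x,x,z]=0$, $[x,y,z]+[y,z,x]+[z,x,y]=0$, and each operator $[x,y,\,\cdot\,]$ is a derivation. A \emph{sign grading} $T=P^-\oplus P^+$ is a $\Z$-grading with $P^\sg$ in degree $\sg1$, $\sg=\pm$. It gives a trilinear pair $P=(P^-,P^+)$, whose products $\{x,y,z\}$ are the restrictions of $[x,y,z]$ to $P^\sg\times P^{-\sg}\times P^\sg$. These products determine that of $T$, and we write $T=T(P)$.

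We call the pairs obtained in this way \emph{Kantor pairs}. When $\frac16\in\K$ this agrees with the usual definition by two identities (see \cite[\S\S3--4]{AF1} and \cite[\S\S3.2--3.3]{AFS}). We do not use the additional operators introduced in \cite{BDS}.

If $N$ is an invertible module, then
\[P\langle N\rangle:=(P^-\otimes N^*,\ P^+\otimes N)\]
is a Kantor pair, with products formed using the pairing between $N^*$ and $N$.

\subsection{Reflection}
An \emph{SP-grading} of $P$ is a decomposition $P=P_0\oplus P_1$ with $\{P_i^\sg,P_j^{-\sg},P_k^\sg\}\subseteq P^\sg_{i-j+k}$, where $P_l=0$ for $l\ne0,1$. It is \emph{trivial} if $P_0=0$ or $P_1=0$.

Giving $P_i^\sg$ the degree $\sg i$ defines a $\Z$-grading of $T(P)$. Twice this degree minus the sign degree is another sign grading of $T(P)$. Its components are
\[\bP^\sg=P_0^{-\sg}\oplus P_1^\sg,\]
and the pair $\bP$ is the reflection defined in \cite[\S5.2]{AFS}. As ungraded pairs, the eight Weyl images of $P$ are $P$, $\bP$ and their opposites. Each of them is the reflection of $P$ for some SP-grading: use the two trivial gradings, the given one, and the one with $P_0$ and $P_1$ interchanged.

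\begin{definition}
An ungraded Kantor pair $Q$ is \emph{a reflection of} $P$ if $Q\simeq\bP$ for some SP-grading of $P$. This relation is reflexive and symmetric. Its transitive closure is called \emph{Weyl equivalence}.
\end{definition}

\section{Pairs with the same Lie triple system}\label{sec:converse}

\subsection{The operator $c$}
\emph{In this subsection and the next, $T=P^-\oplus P^+=Q^-\oplus Q^+$ are two sign gradings of one Lie triple system. No finiteness is assumed.}

Let $p$ and $q$ be the projections onto $P^+$ and $Q^+$ given by these decompositions, and set
\[p'=1-p,\qquad q'=1-q,\qquad c=(p-q)^2.\]
The operator $c$ is a classical tool for comparing two projections \cite[I.4.6]{Ka}. It commutes with $p$ and $q$, and expanding the squares gives
\begin{equation}\label{eq:c}
\begin{gathered}
pqp=(1-c)p,\quad pq'p=cp,\quad p'qp'=cp',\quad p'q'p'=(1-c)p',\\
(p'-q)^2=1-c.
\end{gathered}
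\end{equation}
The same formulas hold with $p$ and $q$ interchanged.

\begin{lemma}\label{lem:transversal}
If $1-c$ is invertible, then $P\simeq Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:c}, both composites of $q:P^+\to Q^+$ and $p:Q^+\to P^+$ are invertible. Thus $q:P^+\to Q^+$ is bijective, which means that $T=Q^-\oplus P^+$.

A product with three arguments in $P^+$ is zero, and a product with two arguments in $P^+$ lies in $P^+$. The same is true of $Q^-$. So $T=Q^-\oplus P^+$ is a sign grading, and we obtain a Kantor pair $P'=(Q^-,P^+)$.

For $u,u'\in P^+$ and $v,v'\in Q^-$, the grading $T=P^-\oplus P^+$ gives
\[[u,v,u']=[u,p'v,u'],\qquad p'[v,u,v']=[p'v,u,p'v'].\]
Hence the pair of bijections $(p'|_{Q^-},\id)$ is an isomorphism $P'\to P$. In the same way, $(\id,q|_{P^+})$ is an isomorphism $P'\to Q$.
\end{proof}

For $3$-graded Lie algebras, the passage from two transversal filtrations to a grading is used in \cite{BN}.

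\subsection{SP-gradings from idempotents}
The next identity has the shape of the one satisfied by the Bergman operators of a Jordan pair \cite{L1}. The point is that it holds for every polynomial in $c$.

\begin{lemma}\label{lem:structural}
Let $\F$ be a scalar extension of $\K$, and let $f\in\End_\F(T_\F)$ be a polynomial in $c$ with coefficients in $\F$. Then
\begin{equation}\label{eq:structural}
f\{u,fv,w\}=\{fu,v,fw\}\qquad\text{for } u,w\in P_\F^\sg,\ v\in P_\F^{-\sg}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $(p,q)$ by $(p',q')$ does not change $c$, so we can take $\sg=+$.

First let $\F=\K[t,t^{-1}]$ and $f=t(1-c)+t^{-1}c$. The map $g=tq+t^{-1}q'$ is an automorphism of $T_\F$. By \eqref{eq:c}, $pgp=fp$ and $p'g^{-1}p'=fp'$. Therefore
\begin{align*}
f[u,fv,w]&=pg[u,p'g^{-1}v,w]=pg[u,g^{-1}v,w]\\
&=p[gu,v,gw]=[pgu,v,pgw]=[fu,v,fw].
\end{align*}
The second equality holds because $[P^+,P^+,P^+]=0$. The fourth is obtained by taking the component of degree $1$, since $v$ has degree $-1$.

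Comparing the coefficients of $t^2$, $1$ and $t^{-2}$, we obtain \eqref{eq:structural} for $f=a(1-c)+bc$, with $a,b$ in any scalar extension. So it holds for all polynomials of degree at most $1$.

If \eqref{eq:structural} holds for $f_1$ and $f_2$, it holds for $f_1f_2$, since
\[f_1f_2\{u,f_2f_1v,w\}=f_1\{f_2u,f_1v,f_2w\}=\{f_1f_2u,v,f_1f_2w\}.\]
A monic polynomial is a product of linear factors over a faithfully flat extension. Hence \eqref{eq:structural} holds for monic polynomials.

Finally, apply this to $c^{n+1}+\sum_{i=0}^na_ic^i$ with indeterminates $a_i$, and keep the terms of degree $2$ in the $a_i$. This gives \eqref{eq:structural} for the generic polynomial $\sum_{i=0}^na_ic^i$, and so for all polynomials.
\end{proof}

\begin{proposition}\label{prop:key}
Let $e$ be an idempotent in the subalgebra $\K[c]$ of $\End(T)$. Then
\[P_1^\sg=eP^\sg,\qquad P_0^\sg=(1-e)P^\sg\]
is an SP-grading of $P$. If $c-e$ is invertible, the reflection of $P$ for this grading is isomorphic to $Q$.
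\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:structural} to $f=1-e+te$ over $\K[t]$. For $u\in P_i^\sg$, $v\in P_j^{-\sg}$ and $w\in P_k^\sg$ it gives
\[t^jf\{u,v,w\}=t^{i+k}\{u,v,w\}.\]
So the component of $\{u,v,w\}$ in $P_l^\sg$ is zero unless $l=i-j+k$. This is the first claim.

The projection onto $\bP^+$ along $\bP^-$ is $\breve p=ep+(1-e)p'$. By \eqref{eq:c},
\[1-(\breve p-q)^2=e(1-c)+(1-e)c=(1-2e)(c-e).\]
Since $(1-2e)^2=1$, this is invertible when $c-e$ is. Now apply Lemma \ref{lem:transversal} to $\bP$ and~$Q$.
\end{proof}

\begin{corollary}\label{cor:algebraic}
$Q$ is a reflection of $P$ in each of the following cases.
\begin{itemize}
\item[(i)] $p$ and $q$ commute.
\item[(ii)] $\K$ is a field and $c$ is algebraic over $\K$. One can then take $P_0$ to be the generalized eigenspace of $c$ for the eigenvalue $1$, and $P_1$ to be the sum of the other primary components.
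\end{itemize}
\end{corollary}

\begin{proof}
In (i), $c$ is idempotent and we take $e=1-c$. In (ii), the projection $e$ onto $P_1^-\oplus P_1^+$ is a polynomial in $c$, and $c-e$ is invertible.
\end{proof}

Conversely, $c$ is idempotent if $Q=\bP$. Thus, over a field and in any dimension, one pair is a reflection of another if and only if their Lie triple systems can be identified so that $c$ is algebraic.

\subsection{Pairs that are not Weyl equivalent}
A ring is \emph{connected} if its spectrum is connected, and a $\K$-algebra is \emph{finite} if it is finitely generated as a module.

\begin{proposition}\label{prop:counter}
Let $A$ be a finite commutative $\K$-algebra with at least two maximal ideals. Suppose that $A$ is either a connected quotient of $\K$ or a domain. Then there are finitely generated Kantor pairs $P$, $Q$ over $\K$ with $T(P)=T(Q)$ that are not Weyl equivalent.
\end{proposition}

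\begin{proof}
Choose maximal ideals $\fm_1\ne\fm_2$ and $a\in\fm_1$ with $1-a\in\fm_2$. Put $s=a(1-a)$. Since $A$ is connected, $s\ne0$. The image of $a$ in $A/sA$ is an idempotent different from $0$ and $1$.

Let $W$ and $Z$ be free $A$-modules with ordered bases $w_+,w_-$ and $z_+,z_-$. Let $\omega$ be the alternating form on $W$ with $\omega(w_+,w_-)=1$, and let $j:W\to Z$ have matrix $\diag(1,s)$. On $T=W\oplus Z$ define
\[[x,y,z]=\omega(x,y)j(z)\qquad(x,y,z\in W),\]
and let products with an argument in $Z$ be zero. The cyclic sum is an alternating trilinear map on a module of rank $2$, so it vanishes. All iterated products vanish too. Thus $T$ is a Lie triple system. Its annihilator is $Z$, and $[T,T,T]=j(W)$.

Let $P^\sg=Aw_\sg\oplus Az_\sg$. Let $q\in\End_A(T)$ act on $W$ and $Z$ by the matrices
\[\begin{bmatrix}1-a&s\\1&a\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}1-a&1\\s&a\end{bmatrix}\]
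respectively. Both have trace $1$ and determinant $0$. Hence $q$ is idempotent, and $\omega$ vanishes on $qW$ and on $(1-q)W$. Also $jq=qj$. So $Q^+=qT$, $Q^-=(1-q)T$ is a second sign grading.

Every sign grading of $T$ induces a grading of the module $Z/[T,T,T]\simeq A/sA$. For $P$ this module lies in one degree. For $Q$ both degrees occur, because $q$ acts on it as multiplication by $a$. So $Q$ is isomorphic to neither $P$ nor $P^{\mathrm{op}}$. It remains to show that every SP-grading of the $\K$-pair $P$ is trivial, since then $P$ and $P^{\mathrm{op}}$ make up a whole Weyl equivalence class.

An SP-grading induces $\K$-module gradings of $Z^\sg=Az_\sg$ and of $P^\sg/Z^\sg$. We identify the latter with $W^\sg=Aw_\sg$. If $W_i^+\ne0$ and $W_k^-\ne0$, then
\[\{W_i^+,W_k^-,W_i^+\}\ne0.\]
For a domain this is clear. For a connected quotient of $\K$ it holds because $A$ is an indecomposable $\K$-module, so that $W_i^+=W^+$ and $W_k^-=W^-$. It follows that $2i-k\in\{0,1\}$, that is, $i=k$. Hence $W^+$ and $W^-$ lie in a single degree $i$, and so does $j(W)$.

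If $A$ is a connected quotient of $\K$, each $Z^\sg$ is homogeneous and meets $j(W)$ nontrivially, so $Z=Z_i$. If $A$ is a domain, then $s$ is integral over $\K$, so some $r\in\K$ has a nonzero image in $sA$. Then $rZ_{1-i}\subseteq j(W)\cap Z_{1-i}=0$, and again $Z=Z_i$. Thus $P=P_i$.
\end{proof}

\subsection{The main theorem}
A local ring is \emph{henselian} if and only if every finite commutative algebra over it is a finite product of local rings \cite[Tag 04GG]{SP}. For a prime $\fp$ of $\K$, let $I_\fp$ be the ideal generated by the idempotents in $\fp$. The connected component of a point in the spectrum of a ring is the intersection of its open and closed neighbourhoods \cite[Tag 005F]{SP}. So the component of $\fp$ is $\Spec(\K/I_\fp)$.

\begin{theorem}\label{thm:main}
For a commutative ring $\K$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $\K/I_\fp$ is a henselian local ring for every prime $\fp$.
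\item[(b)] If $P$ and $Q$ are finitely generated Kantor pairs over $\K$ with $T(P)\simeq T(Q)$, then $Q$ is a reflection of $P$.
\item[(c)] If $P$ and $Q$ are finitely generated Kantor pairs over $\K$ with $T(P)\simeq T(Q)$, then $P$ and $Q$ are Weyl equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): Identify $T(P)$ with $T(Q)$. By the Cayley--Hamilton theorem, $A=\K[c]$ is a finite $\K$-algebra. Each connected component of $\Spec(A)$ lies in some $\Spec(A/I_\fp A)$, and $A/I_\fp A$ is a finite product of local rings. So each component has a unique closed point. It therefore misses at least one of the disjoint closed sets $V(c)$ and $V(1-c)$.

By quasi-compactness, each component has an open and closed neighbourhood that misses one of these two sets. Finitely many of these neighbourhoods cover $\Spec(A)$, and we can shrink them to be disjoint. Hence there is an idempotent $e\in A$ with value $1$ on $V(c)$ and value $0$ on $V(1-c)$. Then $c-e$ lies in no prime of $A$, and Proposition \ref{prop:key} applies.

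(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a): Let $\K'=\K/I_\fp$. It is a connected quotient of $\K$, so it is local by Proposition \ref{prop:counter}. Let $B$ be a finite commutative $\K'$-algebra. It has finitely many maximal ideals $\fm_1,\dots,\fm_r$. By Proposition \ref{prop:counter}, applied to the quotients of $B$ that are domains, each prime of $B$ lies in exactly one $\fm_i$.

Thus the images of the maps $\Spec(B_{\fm_i})\to\Spec(B)$ partition $\Spec(B)$ and are stable under specialization. Such images are closed \cite[Tag 00HY]{SP}. So $B$ is a finite product of local rings, and $\K'$ is henselian.
\end{proof}

\begin{corollary}
Suppose that $\K$ satisfies \emph{(a)}. Then any pair obtained from a finitely generated Kantor pair $P$ by a sequence of Weyl images, with arbitrary changes of SP-grading along the way, is a single reflection of $P$.
\end{corollary}

\begin{example}
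Locality alone is not enough. For $\K=\Z_{(5)}$ and $A=\K[\sqrt{-1}\,]$, Proposition \ref{prop:counter} gives two pairs of free modules of rank $4$ that have the same Lie triple system and are not Weyl equivalent.
\end{example}

\section{Split Kantor pairs and their forms}\label{sec:split}

\subsection{Assumptions and notation}
Let $\Phi$ be an irreducible reduced root system. \emph{Put $R=\Z$ if $\Phi$ has type $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$, and $R=\Z[\frac16]$ otherwise. In this section $\K$ is an $R$-algebra.}

Let $\fg$ be the Chevalley algebra of $\Phi$ over $R$, with root vectors $x_\al$ and $h_\al=[x_\al,x_{-\al}]$. If $\al+\beta$ is a root, $[x_\al,x_\beta]$ is a unit multiple of $x_{\al+\beta}$. Over any field that is an $R$-algebra, $\fg$ is perfect, its centre lies in the span of the $h_\al$, and it is simple modulo its centre \cite[2.6]{St}.

Let $Y=\Hom(\Z\Phi,\Z)$. Fix $\lm\in Y$ with $1\in\lm(\Phi)\subseteq[-2,2]$, and a base $\Pi$ for which $\lm$ is dominant. Then $\lm$ defines a $5$-grading of $\fg$, and we set
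\[\cP=(\fg_{-1},\fg_1),\qquad\cT=T(\cP).\]
We call $\cP$ the \emph{split pair} of $(\Phi,\lm)$. A root $\al$ is \emph{odd} or \emph{even} according to the parity of $\lm(\al)$.

Let $G$ be the split adjoint group of $\Phi$ over $R$, and let $S$ be its split maximal torus, so that $Y$ is the cocharacter group of $S$. The group $\bAut(G)=G\rtimes\Aut(\Pi)$ acts on $\fg$. Let $\mathbf B$ be the centralizer of $\lm(\mu_2)$ in $\bAut(G)$. It is smooth \cite[XI, 5.3]{SGA3}, and its identity component $\mathbf B^0$ is a reductive group scheme (\cite[A.8.12]{CGP}, \cite[3.1.3]{C}). The roots of $\mathbf B^0$ relative to $S$ are the even roots.

Let $L$ be the centralizer of $\lm$ in $G$, a split reductive group with roots $\{\al:\lm(\al)=0\}$. Let $\Omega$ be the stabilizer of $\lm$ in $\Aut(\Pi)$.

\subsection{Automorphisms}
The next result is the version for triple systems of the classical description of the automorphisms of $\fg$ \cite{St}. We need it for group schemes over $R$, so we include a proof.

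\begin{proposition}\label{prop:aut}
The natural maps $\mathbf B\to\bAut(\cT)$ and $L\rtimes\Omega\to\bAut(\cP)$ are isomorphisms of $R$-group schemes.
\end{proposition}

\begin{proof}
The group $\bAut(\cP)$ is the centralizer of $\lm$ in $\bAut(\cT)$. The centralizer of $\lm$ in $\bAut(G)$ is $L\rtimes\Omega$, because conjugate dominant cocharacters are equal. So it suffices to treat the first map. As $\mathbf B$ is flat, the fibre criterion \cite[17.9.5]{EGA} lets us work over an algebraically closed field $k$, say of characteristic $\ell$.

The ideal $\cT+[\cT,\cT]$ of $\fg$ is not central, so it equals $\fg$. Hence the even part of $\fg/Z(\fg)$ is the span $\mathfrak s$ of the operators $[x,y,\,\cdot\,]$, which is an ideal of $\Der(\cT)$.

\smallskip\emph{The map is a monomorphism.} Its kernel acts trivially on $\fg$. The kernel of $\bAut(G)$ on $\fg$ has zero Lie algebra, since each root vector acts nontrivially and $\operatorname{Lie}(S)$ acts faithfully. It is thus an \'etale normal subgroup. So it centralizes $G$ and is trivial.

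\smallskip\emph{Diagonal automorphisms lie in $S$.} Let $\F$ be a commutative $k$-algebra, and let $\varphi$ be an automorphism of $\cT_\F$ that preserves each root line. It extends to a $\Z\Phi$-graded automorphism of $(\fg/Z(\fg))_\F$, which multiplies $x_\al$ by a unit $u_\al$. We have $u_{\al+\beta}=u_\al u_\beta$ whenever $\al+\beta$ is a root. Moreover $\varphi$ commutes with $\ad h_\al$, and $\ad h_\al$ is nonzero over $k$, so $u_\al u_{-\al}=1$. Hence $\varphi\in S(\F)$. Taking for $\F$ the dual numbers, we see that the derivations of weight $0$ form $\operatorname{Lie}(S)$.

\smallskip\emph{Derivations of nonzero weight are inner.} Let $d\ne0$ be a derivation of weight $\nu\ne0$. Then $\nu=\beta-\al$ with odd roots $\al,\beta$. If $\nu(h_\gamma)\ne0$ in $k$ for some root $\gamma$, then $d$ is a multiple of $[\ad h_\gamma,d]\in\mathfrak s$. In that case $\nu$ is an even root and $d\in k\ad x_\nu$.

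Suppose instead that $\ell$ divides every $\langle\nu,\gamma^\vee\rangle$. If $\gamma$ is the longer of $\al$ and $\beta$, then $1\le|\langle\nu,\gamma^\vee\rangle|\le4$. So $\ell$ is $2$ or $3$, and $\Phi$ has type $\mathrm E$. Let roots have squared length $2$. The nonzero weight $\nu/\ell$ has squared length at least $\frac43$, while $|\nu|^2\le8$. Thus $\ell=2$ and $|\nu|^2\in\{6,8\}$. The value $6$ would give $\langle\nu,\beta^\vee\rangle=3$, so $\beta=-\al$. Hence $dx_\al=rx_{-\al}$ for some $r\in k$, and $d$ kills the other odd root vectors.

Choose a root $\delta$ with $\langle\delta,\al^\vee\rangle=1$. Replacing it by $\al-\delta$ if necessary, we can assume that $\delta$ is odd. Applying $d$ to $[x_\delta,x_\al,x_{-\delta}]=0$ gives
\[0=r[x_\delta,x_{-\al},x_{-\delta}]=\pm rx_{-\al}.\]
This contradicts $d\ne0$.

\smallskip\emph{The map is onto.} We have shown that $\dim\Der(\cT)\le\dim\mathbf B$. So $\bAut(\cT)$ is smooth, with identity component $\mathbf B^0$. Let $\varphi$ be an automorphism of $\cT$. After multiplying by an element of $\mathbf B^0(k)$, we can assume that $\varphi$ normalizes $S$. It then permutes the odd roots, which are the weights of $\cT$, and the even roots, which are the roots of $\mathbf B^0$. So it induces an automorphism of $\Phi$ that preserves parity. Lift this to an element $n\in\bAut(G)(k)$ normalizing $S$. Then $n\in\mathbf B(k)$, and $n^{-1}\varphi$ preserves each root line. Hence $n^{-1}\varphi\in S(k)$.
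\end{proof}

By descent, the forms of $\cP_\K$ are classified by $H^1(\K,L\rtimes\Omega)$.

\begin{remark}\label{rem:identify}
Suppose that $D$ is a smooth affine $R$-group of the same relative dimension as $L$. Then any monomorphism $D\to L$ is an isomorphism. Indeed, this holds on fibres because $L$ is smooth with connected fibres, and the fibre criterion applies.
\end{remark}

\subsection{Forms over semilocal rings}

\begin{theorem}\label{thm:semilocal}
Suppose that $\K$ is semilocal and $P$ is a form of $\cP_\K$. Then every Kantor pair $Q$ with $T(Q)\simeq T(P)$ is a reflection of $P$.
\end{theorem}

\begin{proof}
We can assume that $\K$ is connected and $T(P)=T(Q)=T$. By Proposition \ref{prop:aut}, the identity component $H$ of $\bAut(T)$ is reductive. The two sign gradings give two split subtori of rank $1$ in $H$. Over a connected semilocal ring, any two maximal split subtori of a reductive group $H$ are conjugate under $H(\K)$ \cite[XXVI, 6.16]{SGA3}. So, after moving $Q$ by an automorphism of $T$, the two subtori commute. Then $p$ and $q$ commute, and Corollary \ref{cor:algebraic}(i) applies.
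\end{proof}

\begin{example}
The theorem does not extend to Dedekind domains. Let $\K$ be one with an invertible module $N$ such that $N^{\otimes2}\not\simeq\K$. Let $\Phi$ have type $\mathrm G_2$, let $\lm$ be the coroot of the highest root, and put $P=\cP_\K$.

The cocharacter $\lm$ factors through a homomorphism $\SL_2\to\mathbf B$, and $N\oplus N^*$ is free. Hence $T(P\langle N\rangle)\simeq T(P)$. Over the fraction field, an SP-grading of $P$ is conjugate to one given by an element of $Y$. The four roots of degree $1$ form an arithmetic progression, so such a grading is trivial. Thus only $P$ and $P^{\mathrm{op}}$ are Weyl equivalent to $P$. For both of them, the operators $[x,y,\,\cdot\,]$ with $x,y$ of degree $1$ span a free module. For $P\langle N\rangle$ they span a copy of $N^{\otimes2}$.
\end{example}

\subsection{Forms over Dedekind domains}
A form of $\cP_\K$ over a domain is \emph{generically split} if it becomes isomorphic to the split pair over the fraction field. Let $Y_0\subseteq Y$ be spanned by the coroots $\al^\vee$ with $\lm(\al)=0$. The following proof uses the reduction of torsors to a maximal torus, a method that goes back to Harder \cite{H}.

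\begin{theorem}\label{thm:Dedekind}
Suppose that $\K$ is a Dedekind domain. The isomorphism classes of generically split forms of $\cP_\K$ correspond bijectively to the orbits of $\Omega$ on
\[\Pic(\K)\otimes_\Z(Y/Y_0).\]
\end{theorem}

\begin{proof}
Let $X$ be a generically trivial $L\rtimes\Omega$-torsor. A generic section of the finite \'etale scheme $X/L$ extends over $\K$. So $X$ is induced from a generically trivial $L$-torsor. Since $\K$ is connected, two $L$-torsors induce isomorphic $L\rtimes\Omega$-torsors exactly when their classes are conjugate under $\Omega$. It therefore suffices to show that
\[\Pic(\K)\otimes Y=H^1(\K,S)\longrightarrow H^1(\K,L)\]
induces a bijection from $\Pic(\K)\otimes(Y/Y_0)$ onto the generically trivial classes.

Every $S$-torsor is generically trivial. Conversely, the quotient of a generically trivial $L$-torsor by a Borel subgroup containing $S$ is proper and has a generic section, so it has a section. The torsor thus reduces to the Borel subgroup. As the base is affine, it reduces further to $S$ \cite[XXVI, 2.3]{SGA3}.

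Next let $\xi\in H^1(\K,S)$ and $\lm(\al)=0$. Twisting the root homomorphism $\SL_2\to L$ of $\al$ by $\xi$ gives a homomorphism $\SL(J\oplus\K)\to{}^\xi L$ with $J$ invertible, through which $\al^\vee$ factors. By Steinitz's theorem, a projective module of rank $2$ is determined by its determinant, so $H^1(\K,\SL(J\oplus\K))$ is trivial. Hence $\xi$ and $\xi+N\otimes\al^\vee$ have the same image in $H^1(\K,L)$ for every $N\in\Pic(\K)$.

Finally, let $L'$ be the simply connected cover of the derived group of $L$, and let $S'\subseteq L'$ be the preimage of $S$. It is a split torus with cocharacter group $Y_0$. Multiplication $L'\rtimes S\to L$ is a central extension whose kernel is $S'$, embedded antidiagonally. If $\xi$ and $\xi'$ have the same image in $H^1(\K,L)$, their images in $H^1(\K,L'\rtimes S)$ differ by an element of $H^1(\K,S')$. Projecting to $S$, we find that $\xi-\xi'$ lies in the image of $\Pic(\K)\otimes Y_0$.
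\end{proof}

\section{Forms of the reflected pair of skew transformations}\label{sec:skew}

\subsection{The classification}
\emph{In this section $\frac16\in\K$ and $n\ge5$.} For an f.g.p.\ module $V$ of rank $n$, let $\Sk(V)=(\Wg^2V^*,\Wg^2V)$ be the Jordan pair of the $3$-graded orthogonal Lie algebra of $V^*\oplus V$. If $V=U\oplus\K e$ with $\K e$ free of rank $1$, it has the SP-grading of \cite[\S6.3]{AFS}, in which $\Sk(V)_0^+=\Wg^2U$ and $\Sk(V)_1^+=U\wedge e$.

\begin{theorem}\label{thm:skew}
Every form of the ungraded pair $\Sk(\K^n)\brv$ is isomorphic to the reflection of $\Sk(U\oplus\K e)\langle N\rangle$, where $U$ and $N$ are f.g.p.\ modules of ranks $n-1$ and $1$. The form determines $U$ and $N$ up to isomorphism.
\end{theorem}

\begin{proof}
In the usual coordinates for $\mathrm D_n$, the split reflected pair belongs to the coweight
\[2(1,0,\dots,0)-(\tfrac12,\dots,\tfrac12)=(\tfrac32,-\tfrac12,\dots,-\tfrac12).\]
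Its dominant conjugate $(\frac32,\frac12,\dots,\frac12,\pm\frac12)$ is moved by the diagram automorphism. The roots of degree $0$ form a system of type $\mathrm A_{n-2}$. By Proposition \ref{prop:aut}, the automorphism group is $L$, of dimension $(n-1)^2+1$.

Let $(g,t)\in\GL_{n-1}\times\Gm$ act on $\Sk(\K^n)$, with $g$ acting through $U$ and $t$ acting as $t^{\sg1}$ in sign $\sg$. This preserves the SP-grading, so it gives a homomorphism into $L$. On the positive part $(U\wedge e)\oplus\Wg^2U^*$ of the reflection, $(g,t)$ acts as $tg\oplus t^{-1}\Wg^2(g^*)^{-1}$. If the first summand is fixed, then $g=t^{-1}$, and the second summand is multiplied by $t$. So the kernel is trivial. By Remark \ref{rem:identify}, $\GL_{n-1}\times\Gm\simeq L$, and the theorem follows by descent.
\end{proof}

\section{Forms of the Kantor pairs of type $\Esix$}\label{sec:E6}

\subsection{The pairs $\Wg_3$ and $\Wgref$}
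\emph{In this section $\K$ is again arbitrary.} We recall what we need from \cite[\S\S7.6--7.9]{AFS}.

To an f.g.p.\ module $M$ of rank $6$ is attached a $5$-graded Lie algebra whose components of degrees $1$ and $2$ are $\Wg^3M$ and $\Wg^6M$, and whose negative components are the corresponding powers of $M^*$. The construction is compatible with isomorphisms and base change. Let $\Wg_3(M)=(\Wg^3M^*,\Wg^3M)$ be its Kantor pair.

When $M$ is free, this Lie algebra is the Chevalley algebra of type $\Esix$. If $\ep_1,\dots,\ep_6$ are the weights of $M$, the roots are
\[\ep_i-\ep_j,\qquad\pm(\ep_i+\ep_j+\ep_k),\qquad\pm\theta,\quad\text{where }\theta=\ep_1+\dots+\ep_6,\]
with distinct indices. The roots $\ep_i-\ep_{i+1}$ and $\ep_4+\ep_5+\ep_6$ form a base. We describe a coweight by its values on the $\ep_i$. The $5$-grading is given by $\lm=(\frac13,\dots,\frac13)$, which is fixed by the diagram automorphism.

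If $M=\K e\oplus U$ with $\K e$ free of rank $1$, the \emph{standard} SP-grading of $\Wg_3(M)$ has $P_0^+=\Wg^3U$ and $P_1^+=\Wg^2U\wedge e$. In the free case it is given by $\delta=(1,0,\dots,0)$, and we write $\Wg_3$ and $\Wgref$ for the pair and its reflection.

The pair $\Wgref$ belongs to the coweight $2\delta-\lm$. Its roots of degree $0$ are $\pm\theta$ and the $\ep_i-\ep_j$ with $i,j\ge2$. They form a system of type $\mathrm A_4\times\mathrm A_1$, and no subdiagram of that type is stable under the diagram automorphism. By Proposition \ref{prop:aut}, $\bAut(\Wgref)$ is a Levi subgroup of dimension $28$.

\subsection{The pair $C(U,W)$}
Let $U$ and $W$ be f.g.p.\ modules of ranks $5$ and $2$. Write $U^+=U$ and $U^-=U^*$, and similarly for $W$. We denote by $\langle\ ,\ \rangle$ the natural pairings, using the determinant pairing on exterior squares. An endomorphism $X$ of $U^\sg$ acts on $\Wg^2U^\sg$ as a derivation, written $X\circ x$. For $x\in\Wg^2U^\sg$ and $y\in\Wg^2U^{-\sg}$, define $E(x,y)\in\End(U^\sg)$ by
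\[\tr(XE(x,y))=\langle X\circ x,y\rangle\quad\text{for all }X\in\End(U^\sg).\]
Let $C(U,W)^\sg=\Wg^2U^\sg\otimes W^\sg$, with products
\begin{equation}\label{eq:C}
\begin{split}
\{x\otimes u,y\otimes v,z\otimes w\}={}&\langle u,v\rangle(E(x,y)\circ z)\otimes w+\langle x,y\rangle\langle w,v\rangle z\otimes u\\
&-\langle x,y\rangle\langle u,v\rangle z\otimes w.
\end{split}
\end{equation}
Over algebraically closed fields of characteristic $0$, tensor descriptions of this kind are due to Kantor and to Allison and Faulkner; see \cite{AF2}. We need one over $\Z$, and we obtain it from the invariant form, as in \cite{F}.

\begin{lemma}\label{lem:C}
Let $\K=\Z$ and $U=\Z^5$, and let $W$ have basis $w_1,w_2$. There is an isomorphism $C(U,W)\to\Wgref$ whose positive part is
\[x\otimes w_1\mapsto x\wedge e,\qquad x\otimes w_2\mapsto[x_{-\theta},x\wedge e].\]
It identifies $\bAut(\Wgref)$ with
\[D=\{(g,h)\in\GL_5\times\GL_2:\det g\,\det h=1\}.\]
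\end{lemma}

\begin{proof}
The operator $\ad x_{-\theta}$ maps the root vectors spanning $\Wg^2U\wedge e$ to those spanning $\Wg^3U^*$, up to sign. So the displayed map is bijective. It is equivariant for $\mathfrak{sl}(U)$ and for the copy of $\mathfrak{sl}(W)$ generated by $x_{\pm\theta}$. The invariant form with $(x_\al,x_{-\al})=1$ makes the negative part of $\Wgref$ dual to the positive part, and we use this to identify it with $C(U,W)^-$.

We can compare the products over $\mathbb Q$. The component of degree $0$ for $2\delta-\lm$ is the orthogonal sum of $\mathfrak{sl}(U)$, $\mathfrak{sl}(W)$ and a line that acts by scalars on each part of the pair. On the first two summands the form is the trace form. By invariance,
\[(X,[x\otimes u,y\otimes v])=([X,x\otimes u],y\otimes v).\]
So the first two components of $[x\otimes u,y\otimes v]$ are the trace free parts of $\langle u,v\rangle E(x,y)$ and of $w\mapsto\langle x,y\rangle\langle w,v\rangle u$. The third component and both traces are constant multiples of $\langle x,y\rangle\langle u,v\rangle$. Hence the product is \eqref{eq:C}, except that the last term has some constant coefficient $\kappa$. The relation $[[x_\al,x_{-\al}],x_\al]=2x_\al$ gives $2+1+\kappa=2$, so $\kappa=-1$.

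The group $D$ is smooth of dimension $28$ and acts on $C(U,W)$. Suppose that $(g,h)\in D(\F)$ acts trivially on the positive part. Then $\Wg^2g$ and $h$ are mutually inverse scalars. For a basis $u_i$ of $U$ we get $gu_i\wedge u_i\wedge u_j=0$ for all $i,j$, so $g$ is diagonal. The pairwise products of its diagonal entries are equal, so $g$ is a scalar $t$ and $h=t^{-2}$. Now $1=\det g\,\det h=t$. Thus the action is faithful, and Remark \ref{rem:identify} applies.
\end{proof}

Projective modules are locally free, so every $C(U,W)$ is a Kantor pair and a form of $\Wgref$.

\subsection{The classification}
Call an SP-grading \emph{proper} if it is nontrivial over every residue field of $\K$.

\begin{theorem}\label{thm:E6}
Let $\K$ be any commutative ring.
\begin{itemize}
\item[(i)] Every form of $\Wgref$ is isomorphic to $C(U,W)$ for f.g.p.\ modules $U$, $W$ of ranks $5$, $2$ with $\det U\otimes\det W\simeq\K$. The form determines $U$ and $W$ up to isomorphism.
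\item[(ii)] Every form of $\Wg_3$ with a proper SP-grading is graded isomorphic to the pair $\Wg_3(\K e\oplus U)\langle N\rangle$ with its standard grading, for f.g.p.\ modules $U$, $N$ of ranks $5$, $1$. The graded form determines $U$ and $N$ up to isomorphism. Its reflection is
\[C\big(U,\ N\oplus(N\otimes\det U)^*\big).\]
\item[(iii)] The isomorphism classes of forms of the ungraded pair $\Wg_3$ correspond bijectively to those of pairs $(H,V)$, consisting of a group scheme and a representation, that are forms of $(\SL_6,\Wg^3\K^6)$. Here $\Wg_3(M)\langle N\rangle$ corresponds to $(\SL(M),\Wg^3M\otimes N)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i): A $D$-torsor is a pair $(U,W)$ together with a trivialization of $\det U\otimes\det W$. By Lemma \ref{lem:C}, these torsors classify the forms, and the twisted pair is $C(U,W)$. For $t\in\K^\times$, the automorphism $(t,t^{-2})$ of $(U,W)$ multiplies the trivialization by $t$. So the class of the torsor does not depend on the trivialization.

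(ii): We first show that the graded pair is a form of $\Wg_3$ with its standard grading. After a faithfully flat extension, the pair is split and the grading is a cocharacter of the Levi subgroup $L$. \'Etale locally, this cocharacter lies in a maximal torus conjugate to $S$ \cite[\S3.2]{C}. So we can assume that it is a constant coweight $(a_1,\dots,a_6)$ with $a_1\ge\dots\ge a_6$.

The differences $a_i-a_j$ are integers, and properness gives $a_1+a_2+a_3=1$ and $a_4+a_5+a_6=0$. Hence
\[(a_1-a_6)+(a_2-a_5)+(a_3-a_4)=1,\]
so $a_1-a_6=1$ and $a_2=\dots=a_5$. The coweight is therefore $\delta$ or $(\frac13,\dots,\frac13,-\frac23)$. The diagram automorphism interchanges these two and fixes $\lm$. This proves the claim.

The graded automorphisms of $\Wg_3$ are the same as those of $\Wgref$. By Lemma \ref{lem:C}, they form the subgroup of $D$ in which $h$ is diagonal. Let $(g,t)\in\GL_5\times\Gm$ act on $\Wg_3$, with $g$ acting through $U$ and $t$ acting as $t^{\sg1}$ in sign $\sg$. This multiplies $x_{-\theta}$ by $t^{-2}(\det g)^{-1}$. So the corresponding element of $D$ is
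\[\big(g,\ \diag(t,\ t^{-1}(\det g)^{-1})\big).\]
Thus $\GL_5\times\Gm$ is the full graded automorphism group scheme. Twisting by the torsor $(U,N)$ gives all the assertions in (ii).

(iii): Here $\bAut(\Wg_3)=L\rtimes\Z/2$. This group acts on the simply connected cover $\SL_6$ of the derived group of $L$, and compatibly on $\Wg^3\K^6$. The map to $\bAut(\SL_6)$ is onto, and its kernel is the centre $\lm(\Gm)$ of $L$, which acts as the group of all scalars. Every automorphism of the $\SL_6$-module $\Wg^3\K^6$ is a scalar, also after base change. So $\bAut(\Wg_3)$ is the automorphism group scheme of $(\SL_6,\Wg^3\K^6)$, and descent applies.
\end{proof}

The reflected pairs of \cite[\S7.9]{AFS} are those with $N=\K$ in (ii). We can now locate them among all forms.

\begin{corollary}\label{cor:AFS}
Suppose that $\det U\otimes\det W\simeq\K$.
\begin{itemize}
\item[(i)] $C(U,W)$ is a reflection of a form of $\Wg_3$ if and only if $W$ is a sum of two invertible modules.
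\item[(ii)] $C(U,W)\simeq\Wg_3(\K e\oplus U')\brv$ if and only if $U'\simeq U$ and $W$ has a unimodular element.
\item[(iii)] The pairs $\Wg_3(\K e\oplus U')\brv$ exhaust the forms of $\Wgref$ if and only if every f.g.p.\ module of rank $2$ has a unimodular element.
\end{itemize}
\end{corollary}

\begin{proof}
The automorphism groups of $\Wg_3$ and $\Wgref$ have dimensions $36$ and $28$. So an SP-grading that reflects a form of the first to a form of the second is proper. Parts (i) and (ii) now follow from Theorem \ref{thm:E6}(i) and (ii). For (iii), note that every $W$ of rank $2$ occurs, with $U=\K^4\oplus(\det W)^*$.
\end{proof}

\begin{corollary}
Suppose that $\K$ is connected. Then $\Wg_3(M)\simeq\Wg_3(M')$ if and only if there is an invertible module $I$ such that either
\[M'\simeq M\otimes I\text{ and }I^{\otimes3}\simeq\K,\qquad\text{or}\qquad M'\simeq M^*\otimes I\text{ and }I^{\otimes3}\simeq\det M.\]
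\end{corollary}

\begin{proof}
An isomorphism $\SL(M)\to\SL(M')$ comes from an isomorphism or an anti-isomorphism of the endomorphism algebras. Hence it comes from an isomorphism of $M'$ with $M\otimes I$ or with $M^*\otimes I$. As a module for $\SL(M)$, we then have $\Wg^3M'\simeq\Wg^3M\otimes J$, where $J$ is $I^{\otimes3}$ or $I^{\otimes3}\otimes(\det M)^*$ respectively. Since $\Hom_{\SL(M)}(\Wg^3M,\Wg^3M\otimes J)=J$, this module is isomorphic to $\Wg^3M$ exactly when $J\simeq\K$. Now use Theorem \ref{thm:E6}(iii).
\end{proof}

\subsection{Two examples}

\begin{example}[Dedekind domains]
Let $\K$ be a Dedekind domain. By Corollary \ref{cor:AFS}(iii), the family indexed by $\Pic(\K)$ in \cite[\S7.10]{AFS} contains every form of the ungraded pair $\Wgref$. On the other hand, by Theorem \ref{thm:E6}(ii), the properly SP-graded forms of $\Wg_3$ are indexed by $\Pic(\K)\times\Pic(\K)$.

For the ungraded pair $\Wg_3$ we use Theorem \ref{thm:Dedekind}. Send a coweight to its value on $\theta$ and its class modulo the coroot lattice. This gives $Y/Y_0\simeq\Z\oplus\Z/3$, with the diagram automorphism acting as $(1,-1)$. So the generically split forms of $\Wg_3$ are indexed by
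\[\Pic(\K)\times\big((\Pic(\K)/3\Pic(\K))/\pm1\big).\]
The pair $\Wg_3(M)$ has first coordinate $\det M$, which determines $M$. Hence the pairs $\Wg_3(M)$ exhaust the generically split forms if and only if $\Pic(\K)=3\Pic(\K)$.
\end{example}

\begin{example}[The real sphere]
Let $\K=\mathbb R[x,y,z]/(x^2+y^2+z^2-1)$, and let $W$ be the tangent module. It is stably free, so $\det W\simeq\K$. It is not a sum of two invertible modules, because the sphere has no continuous field of tangent lines. Thus $C(\K^5,W)$ is a form of $\Wgref$ that is not a reflection of any form of $\Wg_3$.
\end{example}

\end{document}
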